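\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\avr}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Weakly inhomogeneous oscillator populations under arbitrary forcing:
Selection of the Ott-Antonsen state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vlasov, Rosenblum, and Pikovsky [J. Phys. A 49, 31LT02 (2016)] found by a
formal expansion that weak noise or weak disorder places sine-coupled phase
oscillators near the Ott-Antonsen manifold, provided the common field is
constant in a rotating frame. We remove this restriction. For every bounded
prescribed field we prove that, as Gaussian noise and quenched disorder vanish
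in any proportion, all order parameters converge to those of a single
Ott-Antonsen solution, in mean square over the natural frequency. This solution
does not depend on the perturbation: it is the Weyl function of an associated
Dirac equation. For stationary ergodic fields, whether quasiperiodic, chaotic,
or random, the time-averaged error vanishes at almost every individual
frequency. For periodic fields we also obtain the leading correction, with a
remainder bounded uniformly in time.
\end{abstract}
\maketitle

Large populations of phase oscillators are a standard description of collective
rhythms in Josephson arrays, chemical systems, and neuronal
networks~\cite{reviews}. Much of their analytic theory concerns units that feel
a common field through the first harmonic of the phase, as in the Kuramoto
model.

For identical units of this kind, the theory of Watanabe and Strogatz
(WS)~\cite{WS,Moebius} shows that one time-dependent M\"obius map moves all the
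phases. The distribution of their preimages is frozen, and only the uniform
distribution gives the closed equation of Ott and Antonsen (OA)~\cite{OA}. Use
of that equation presupposes that imperfections select this distribution. Such
selection is known for Cauchy noise~\cite{Cauchy} and, in a weak sense, for
frequency distributions with suitable analyticity~\cite{attr}. Gaussian noise,
however, destroys the OA form of the phase distribution, and so does pooling
oscillators over a non-Lorentzian spread of parameters. Vlasov, Rosenblum, and
Pikovsky~\cite{VRP} treated these two perturbations and found states close to
the OA manifold, assuming a WS amplitude that is constant in a rotating frame.
Later expansions, in circular cumulants~\cite{TGKP,Goldobin} and in
Fourier-Hermite moments~\cite{Tokunaga}, admit time-dependent fields. They rest
on a formal hierarchy of smallness, which in the absence of damping is not
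controlled over the long times needed for selection. In Ref.~\cite{TGKP}
selection by noise was observed numerically for a breathing chimera and was
expected to be generic. The aim of this Letter is to prove it for an arbitrary
prescribed field.

We first identify the selected solution by making the natural frequency
complex. We then write the perturbed dynamics in the WS frame of this solution
and show that only resonances can prevent selection. Analyticity in the
frequency makes resonances rare, whatever the field; this gives
Theorem~\ref{th:main}. We then sharpen the result for (i) stationary ergodic
fields and (ii) periodic fields, the latter including the constant field of
Ref.~\cite{VRP}.

Consider the population
\begin{equation}\label{eq:model}
\begin{aligned}
\dot\vp_k&=\w+\nu(t)+\im[H(t)e^{-\ii\vp_k}]+F_k,\\
F_k&=\e u_k+\e\im[\eta_kG(t)e^{-\ii\vp_k}]+\sqrt{2D}\,\xi_k(t).
\end{aligned}
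\end{equation}
The real function $\nu$ and the complex functions $H,G$ are measurable and
bounded by some $K\ge1$ on the whole time axis. They do not depend on
$\w,\e,D$. The $\xi_k$ are independent unit Gaussian white noises, and
$\e,D\ge0$ are not both zero. The pairs
$(u_k,\eta_k)\in\mathbb R\times\mathbb C$ are drawn from a fixed law in which
$u$ has a density for given $\eta$; no smoothness or moments are required. The
phases at the initial time $s$ have any distribution independent of $u,\eta$,
and the noise. We work in the thermodynamic limit, where population averages
$\avr{\cdot}$ are expectations.

For $F_k=0$ the variable $x=e^{\ii\vp}$ obeys
\begin{equation}\label{eq:ric}
\dot x=\ii(\w+\nu)x+\tfrac12H-\tfrac12H^*x^2 .
\end{equation}
Inside the unit disc this is the OA equation. Its flow $M_{ts}$ from time $s$
to time $t$ is the M\"obius map whose matrix $\M_{ts}$ solves the Dirac equation
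\begin{equation}\label{eq:dirac}
\dot\M=\frac12\begin{pmatrix}\ii(\w+\nu)&H\\H^*&-\ii(\w+\nu)\end{pmatrix}\M .
\end{equation}
Let $\gamma=\im\w>0$. Then
\begin{equation}\label{eq:q}
\frac{d}{dt}(1-|x|^2)=2\gamma|x|^2-(1-|x|^2)\re(H^*x),
\end{equation}
so every solution starting in the closed disc satisfies
\begin{equation}\label{eq:inside}
1-|x(t)|^2\ge\frac{2\gamma}{2\gamma+K}\left[1-e^{-(2\gamma+K)(t-s)}\right].
\end{equation}
By Eqs.~\eqref{eq:ric} and \eqref{eq:q}, the hyperbolic length $|dx|/(1-|x|^2)$
contracts at the rate $\gamma(1+|x|^2)/(1-|x|^2)\ge\gamma$. Hence exactly one
solution $z(t,\w)$ stays in the disc at all times, and $M_{ts}(x)-z(t)\to0$ as
$t-s\to\infty$. The convergence is uniform in $t$ and $|x|\le1$, and locally
uniform in $\w$. Thus $z$ is a bounded analytic function of $\w$. It is the
Weyl function of Eq.~\eqref{eq:dirac} on the half-line $(-\infty,t]$.

By Fatou's theorem, $z(0,\w+\ii0)$ exists for almost every real $\w$. The limit
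then exists for all $t$ and solves Eq.~\eqref{eq:ric}. We denote it again by
$z(t)$; \emph{this is the solution that will be selected}. The set of
frequencies with incomplete synchrony,
\[
\Sigma=\{\w\in\mathbb R:\ |z(t,\w)|<1\},
\]
does not depend on $t$.

One elementary fact will be used repeatedly. The integral of a bounded analytic
function against a Lorentzian is its value at a point of the upper half-plane,
and finite linear combinations of Lorentzians are dense in $L^1(\mathbb R)$.
Therefore, for uniformly bounded analytic functions $f_l$,
\begin{equation}\label{eq:weak}
f_l(\w)\to0\ \text{ for }\im\w>0\quad\Longrightarrow\quad
\int_{\mathbb R}f_l\,g\,d\w\to0\ \text{ for all }g\in L^1 .
\end{equation}
If the $f_l$ depend on a further variable, the same argument applies with
convergence in measure in that variable on both sides.

We can now define the long-time state of the population. A perturbed oscillator
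obeys Eq.~\eqref{eq:ric} with $\w+\e u$, $H+\e\eta G$, and $\nu+\sqrt{2D}\xi$
in place of $\w$, $H$, and $\nu$, in the Stratonovich sense. The contraction
estimates do not involve $\nu$, so they hold for every noise path. Thus for
$\e>0$ and $\im u>0$ the average of $x^n$ over the noise and the initial phases
approaches, as $t-s\to\infty$, a bounded analytic function $Z_n(t;u,\eta)$ of
$u$. By \eqref{eq:weak}, used in the variable $u$, the order parameter
$\avr{e^{\ii n\vp(t)}}$ approaches
\begin{equation}\label{eq:Zn}
Z_n(t)=\avr{Z_n(t;u+\ii0,\eta)},\qquad n\ge1 .
\end{equation}
For $\e=0$ the initial state is also forgotten, since a nondegenerate diffusion
on the circle with bounded drift satisfies Doeblin's condition. Then
Eq.~\eqref{eq:Zn} holds with no dependence on $u,\eta$. Our task is to show that
$Z_n\to z^n$ as $\e+D\to0$, \emph{after} the limit of long time has been taken.

Frequencies outside $\Sigma$ are easy to treat. Integrating $Z_n$ against a
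Lorentzian in $\w$ amounts to making $\w$ complex. The past is then forgotten
at a rate $\gamma$ independent of $\e$ and $D$, while on a finite time interval
the perturbed flow tends to the unperturbed one for each $u,\eta$, and noise
path. Hence $\int(Z_n-z^n)g\,d\w\to0$ for Lorentzian $g$, and so for all
$g\in L^1$. Where $|z|=1$ we have $|Z_n-z^n|^2\le2\re[z^{*n}(z^n-Z_n)]$.
Consequently, for every bounded interval $I$,
\begin{equation}\label{eq:outside}
\int_{I\setminus\Sigma}|Z_n-z^n|^2\,d\w\to0 .
\end{equation}

On $\Sigma$ weak convergence is not enough, because deviations of order one
could oscillate rapidly with $\w$. Here we pass to the WS variable $y$ attached
to the unperturbed solution $z$:
\begin{equation}\label{eq:ws}
x=\frac{z+e^{\ii\alpha}y}{1+z^*e^{\ii\alpha}y},\qquad
\dot\alpha=\w+\nu+\im(z^*H),\quad\alpha(0)=0 .
\end{equation}
For $F_k=0$ the variable $y$ is constant. Substituting Eq.~\eqref{eq:ws} in the
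perturbed equation, as in Ref.~\cite{VRP} but without imposing $\avr y=0$, gives
\begin{equation}\label{eq:y}
\dot y=\ii(\e u+\sqrt{2D}\,\xi)(b+ay+b^*y^2)+\ii\e(b_1+a_1y+b_1^*y^2),
\end{equation}
where, with $q=1-|z|^2$,
\[
a=\frac{1+|z|^2}{q},\quad b=\frac{ze^{-\ii\alpha}}{q},\quad
a_1=\frac{2\im(\eta Gz^*)}{q},\quad
b_1=\frac{\eta G-\eta^*G^*z^2}{2\ii q}\,e^{-\ii\alpha}.
\]
Note that $a\ge1$ and that the other three coefficients are $O(a)$.

Fix $\eta$ and a complex $u$ with $\im u>0$. Equation~\eqref{eq:y} remains
valid, and $|y|\le1$. Let $C_m$ be the average of $y^m$ over the noise and the
initial phases, so that $C_0=1$ and $|C_m|\le1$. The noise acts on analytic
functions of $y$ through the generator $-D[(b+ay+b^*y^2)\partial_y]^2$. Hence,
for $m\ge1$,
\begin{equation}\label{eq:C}
\begin{aligned}
\dot C_m={}&-k_mC_m+\ii m\e\left[(ub+b_1)C_{m-1}+(ub^*+b_1^*)C_{m+1}\right]\\
&-Dm\left[(2m-1)ab\,C_{m-1}+(2m+1)ab^*C_{m+1}\right]\\
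&-Dm\left[(m-1)b^2C_{m-2}+(m+1)b^{*2}C_{m+2}\right],\\
k_m={}&Dm^2(a^2+2|b|^2)-\ii m\e(ua+a_1).
\end{aligned}
\end{equation}
Both perturbations damp the moments: $\re k_m\ge D+\e\im u$. The off-diagonal
coefficients are linear combinations of the five functions
\begin{equation}\label{eq:five}
f=b,\quad ab,\quad b^2,\quad Ge^{-\ii\alpha}/q,\quad G^*z^2e^{-\ii\alpha}/q
\end{equation}
and their conjugates. Taking $t=0$ as the time of observation, we measure the
closeness to synchrony and the strength of resonances by
\[
A_T=\frac1T\int_{-T}^0a^2\,dt,\qquad
R_T=\max_f\ \sup_{0\le\theta\le1}\ \frac1T\left|\int_{-\theta T}^0f\,dt\right| .
\]

Put $T=L/(\e+D)$ with $L$ fixed, let $s\le-T$, and solve the $m$th equation on
$[-T,0]$ with the integrating factor $J(t)=\exp(-\int_t^0k_m)$. Each
off-diagonal term contributes the integral of its coefficient times
$JC_{m+j}$. The coefficient has a primitive of size $O(LR_T)$. The factor
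$JC_{m+j}$ is bounded by one and, by Eq.~\eqref{eq:C}, has total variation
$O(LA_T)$. Integration by parts gives
\begin{equation}\label{eq:key}
|C_m(0)|\le e^{-L\min(1,\im u)}+c\,A_TR_T ,
\end{equation}
where $c$ depends only on $m,L,u,\eta,K$. Suppose that
\begin{equation}\label{eq:nonres}
A_TR_T\to0\qquad(T\to\infty).
\end{equation}
Letting first $s\to-\infty$, then $\e+D\to0$, and then $L\to\infty$, we obtain
$C_m(0)\to0$. By Eq.~\eqref{eq:ws}, $x^n$ is a power series in $y$ with
constant term $z^n$ and summable coefficients. Thus $Z_n(0;u,\eta)\to z(0)^n$,
and \eqref{eq:weak} and \eqref{eq:Zn} give $Z_n(0)\to z(0)^n$. This holds at
each frequency where \eqref{eq:nonres} holds. If \eqref{eq:nonres} holds in
measure with respect to $\w$, so does the conclusion.

It remains to establish \eqref{eq:nonres} with no information about the field.
The idea is that on $\Sigma$ the conjugate $z^*$ is close to an analytic
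function, uniformly in time. Choose a point $z_0$ of the open disc and solve,
for $t\le0$,
\begin{equation}\label{eq:dual}
\dot v=-\ii(\w+\nu)v+\tfrac12H^*-\tfrac12Hv^2,\qquad v(0)=z_0^* .
\end{equation}
In reversed time this equation has the form \eqref{eq:ric}, so $v$ is analytic
in $\w$ and $|v|<1$ for $\im\w\ge0$. For real $\w$ both $z$ and $v^*$ solve
Eq.~\eqref{eq:ric}, whose flow consists of automorphisms of the disc. Therefore
\begin{equation}\label{eq:r}
\left|\frac{z^*-v}{1-zv}\right|
=\left|\frac{z(0,\w)-z_0}{1-z_0^*z(0,\w)}\right|\equiv r(\w)
\qquad\text{for all }t\le0 .
\end{equation}
In particular $|z^*-v|\le2r$. For any $r_0>0$, the set $\Sigma$ splits into
countably many parts, on each of which $r\le r_0$ for a suitable $z_0$.

Our first use of Eq.~\eqref{eq:r} is to limit the excursions towards synchrony,
during which the noise in Eq.~\eqref{eq:y} is amplified. We show that $\Sigma$
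is, up to a null set, a countable union of bounded sets $S$ with
\begin{equation}\label{eq:moment}
\sup_{t\le0}\int_Sa(t,\w)^3\,d\w<\infty .
\end{equation}
For the first power of $a$, bounds of this type are due to Last and
Simon~\cite{LS}; see also Ref.~\cite{DR} for higher powers of orthogonal
polynomials. We combine two classical devices, Zygmund's estimate for conjugate
functions and Privalov's sawtooth domains~\cite{Koosis}. The identity
$q=1-zv-z(z^*-v)$ shows that $q/(1-zv)$ lies within distance $r$ of $1$. Hence,
almost everywhere on the real axis,
\begin{equation}\label{eq:arg}
q\ge(1-r)|1-zv|,\qquad|\arg(1-zv)|\le\arcsin r,
\end{equation}
both inequalities being trivial where $r=1$. The argument is a bounded harmonic
function. In the upper half-plane its modulus is therefore at most the Poisson
integral $\sigma$ of $\arcsin r$, which does not depend on $t$.

At almost every point where $r\le1/4$, the nontangential limit of $\sigma$ is
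less than $\pi/9$. Up to a null set, these points form a countable union of
compact sets $S$ with the following property: for some
$h>\operatorname{diam}S$, we have $\sigma\le\pi/9$ in the region
$\operatorname{dist}(\re\w,S)<\im\w<2h$. In that region $\Psi=(1-zv)^{-3}$
satisfies $|\Psi|\le2\re\Psi$. The part of the region below height $h$ is a
Jordan domain whose boundary is rectifiable and contains $S$. Let $\chi$ be its
harmonic measure at an interior point $\w_0$. For $0<\delta<h$,
\[
\int_S|\Psi(\w+\ii\delta)|\,d\chi\le2\re\Psi(\w_0+\ii\delta).
\]
By \eqref{eq:inside} the right side is bounded uniformly in $t$ and $\delta$.
The theorem of F. and M. Riesz~\cite{Koosis} states that harmonic measure and
arc length on a rectifiable Jordan curve have the same null sets. We may thus
let $\delta\to0$ by Fatou's lemma, and \eqref{eq:arg} gives
$\sup_t\int_Sa^3d\chi<\infty$. Moreover $d\chi/d\w>0$ almost everywhere on $S$.
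Splitting $S$ into parts on which this density is bounded below, and varying
$z_0$, proves \eqref{eq:moment}.

Our second use of Eq.~\eqref{eq:r} is to show that the WS angle dephases. The
statement is akin to the value distribution theorem of Breimesser and
Pearson~\cite{BP}. Write $z_t=z(t,\w)$. Let $\phi$ be continuous with compact
support in the open disc, let $j\ge1$ be an integer, and let $S\subset\Sigma$
be bounded. We claim that, for $s<t\le0$,
\begin{equation}\label{eq:mix}
\int_S\phi(z_s)\,\phi(z_t)^*\,e^{\ii j[\alpha(t)-\alpha(s)]}\,d\w\to0
\qquad(t-s\to\infty).
\end{equation}
Let $X=M_{ts}(1)$. Conservation of $y$ along this unperturbed trajectory reads
\[
e^{\ii[\alpha(t)-\alpha(s)]}=\frac{X-z_t}{1-z_t^*X}\cdot\frac{1-z_s^*}{1-z_s}.
\]
The integrand in \eqref{eq:mix} is therefore $(X-z_t)P$, where $P$ is a fixed
function of $X,z_t,z_s$. Expanding $(1-z_t^*X)^{-j}$ on the support of $\phi$
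and using the Weierstrass theorem, we can approximate $P$ uniformly by a
polynomial in $X,z_t,z_s,z_t^*,z_s^*$. So it suffices to treat such a
polynomial. Split $S$ into parts with $r\le r_0$, and on each part replace
$z_t^*,z_s^*$ by the corresponding $v(t),v(s)$. The total error is $O(r_0)$.
Each new integrand is analytic and uniformly bounded in the upper half-plane,
and it tends to zero there because $X-z_t$ does. By \eqref{eq:weak} its integral
over the part tends to zero. Summing over the parts by dominated convergence and
letting $r_0\to0$ proves \eqref{eq:mix}.

Now take $S$ as in \eqref{eq:moment}. Each function \eqref{eq:five} has the
form $g(t)\phi(z)e^{-\ii j\alpha}$, with $g\in\{1,G,G^*\}$, $j\in\{1,2\}$, and
$|\phi|\le a^2$. Cut $\phi$ off continuously between $a=\Lambda$ and
$a=2\Lambda$. This changes $f$ by at most $Ka^3/\Lambda$, and hence changes
$\int_SR_T\,d\w$ by $O(1/\Lambda)$, uniformly in $T$. For the truncated $f$,
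expanding the square and using \eqref{eq:mix} gives
\[
\int_S\left|\frac1T\int_{-\theta T}^0f\,dt\right|^2d\w\to0
\]
for each $\theta$. The inner expression is uniformly Lipschitz in $\theta$, so
the supremum over $\theta$ can be taken inside. Thus $\int_SR_T\,d\w\to0$, while
$\int_SA_T\,d\w$ stays bounded. Condition \eqref{eq:nonres} holds in measure on
bounded subsets of $\Sigma$. Together with \eqref{eq:outside}, this proves our
main result.

\begin{theorem}\label{th:main}
For arbitrary bounded measurable $\nu,H,G$, every time $t$, every $n\ge1$, and
every bounded interval $I$,
\[
\int_I|Z_n(t)-z(t)^n|^2\,d\w\to0\qquad\text{as }\e+D\to0 .
\]
\end{theorem}

As the first special class, let $(\nu,H,G)$ be a stationary ergodic process,
that is, a bounded measurable function evaluated along an ergodic
probability-preserving flow. We write $\E$ for the average over realizations
and prove convergence at individual frequencies. By Fubini's theorem, for
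almost every $\w$ the solution $z(t)$ exists almost surely. It is stationary,
and the invariant event $|z|<1$ has probability one or zero.

Consider first the frequencies with $|z|<1$ almost surely. By
\eqref{eq:moment}, Fatou's lemma, and Fubini's theorem, for almost all of them
$\liminf A_T<\infty$ almost surely. Birkhoff's theorem then gives
$A_T\to\E a^2<\infty$. As in Ref.~\cite{ALS}, we extend the flow by the angle
$\alpha$. The extension preserves the product with the uniform measure on the
circle, and the initial angle enters each $f$ only as a constant factor. So the
averages $T^{-1}\int_{-T}^0f\,dt$ also converge almost surely. For almost every
$\w$ their limits are zero, because they tend to zero in measure. It follows
that $R_T\to0$, and \eqref{eq:nonres} gives $Z_n\to z^n$ almost surely.

For the remaining frequencies we first show, by Kotani's
argument~\cite{Kotani}, that the synchronous trajectory is exponentially
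stable. For $\gamma>0$, averaging the equation \eqref{eq:q} for $\ln q$ gives
\[
\lambda\equiv\gamma+\E\re(H^*z)=\gamma\,\E a .
\]
Let $v$ now be the stationary solution, in the disc, of the differential
equation \eqref{eq:dual}. Direct differentiation gives
\[
\frac{d}{dt}\,\frac{v\,\partial_\w z}{1-zv}
=\frac{\ii zv}{1-zv}+\frac12H^*\partial_\w z .
\]
The left side is the derivative of a bounded stationary process and has zero
mean. Hence $\partial_\gamma\lambda=\E\re[(1+zv)/(1-zv)]$ is a positive harmonic
function, and it has finite boundary values almost everywhere. If $\lambda\to0$
at such a boundary point, then $\E a=\lambda/\gamma$ stays bounded, which forces
$|z|<1$. Thus $\lambda=\E\re(H^*z)>0$ for almost every real $\w$ with $|z|=1$.

Fix such an $\w$. In the orthogonal basis $(z,\pm1)$, Eq.~\eqref{eq:dirac} is
triangular with bounded coefficients, and its diagonal has real parts
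$\pm\frac12\re(H^*z)$. Birkhoff's theorem gives
\begin{equation}\label{eq:growth}
\|\M_{t0}\|^2=e^{\lambda|t|+o(|t|)}\qquad(t\to\pm\infty).
\end{equation}
Also $M_{0s}(0)\to z(0)$ as $s\to-\infty$, because a M\"obius map satisfies
\[
|M_{0s}(z_s)-M_{0s}(0)|^2=|M_{0s}'(z_s)M_{0s}'(0)|
\le\exp\Big[-\int_s^0\re(H^*z)\,dt\Big].
\]
We must check that perturbed oscillators follow $z$ and do not linger near the
unstable trajectory. This is a stochastic stability property of the kind studied
in Ref.~\cite{stoch}, and here it has a direct proof.

Fix $\eta$ and $u$ with $\im u>0$. Put $\delta=\e+\sqrt D$, define $T$ by
$e^{\lambda T}=\delta^{-2/3}$, and let $s\le-2T-1$. The following estimates hold
in probability as $\delta\to0$. Write the perturbed version of
Eq.~\eqref{eq:dirac} in the interaction picture, with reference time $-2T$ on
$[-2T,-T]$ and reference time $0$ on $[-T,0]$. By \eqref{eq:growth} and
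stationarity, its drift and noise coefficients are at most
$\delta e^{\lambda T+o(T)}=\delta^{1/3+o(1)}$. They act for a time
$O(|\ln\delta|)$. Gronwall's inequality therefore shows that the perturbed
matrix for the whole interval is
\[
\hat\M=[1+o(1)]\,\M_{0,-2T}\,[1+o(1)] .
\]
The diagonal entries of $\M_{0,-2T}\in SU(1,1)$ have modulus at least half its
norm. It follows that $|\hat\M_{22}|^2=\delta^{-4/3+o(1)}$ and
$\hat\M_{12}/\hat\M_{22}\to z(0)$. Since $\det\hat\M=1$,
\begin{equation}\label{eq:x0}
x(0)=\frac{\hat\M_{12}}{\hat\M_{22}}
+\frac{x(-2T)}{\hat\M_{22}^2\,[1+\beta x(-2T)]},\qquad
\beta=\frac{\hat\M_{21}}{\hat\M_{22}} .
\end{equation}
Here $|\beta|<1$, because the map has no pole in the closed disc. For a given
field, $\beta$ is independent of $x(-2T)$.

It suffices to show that $|1+\beta x(-2T)|\ge\delta^{7/6}$ with probability
tending to one. If $\e\ge\sqrt D$, this follows from \eqref{eq:inside} with
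$\gamma=\e\im u$. If $\e<\sqrt D$, the opposite event requires $x(-2T)$ to be
near the unit circle and within $o(\sqrt D)$ of $-1/\beta$. Condition on $\beta$
and on the state one time unit earlier. The small-noise expansion over this unit
interval gives $x(-2T)=\bar x+\sqrt D\,\Gamma+O(D)$, with the remainder bounded
in mean. Here $\bar x$ is the endpoint of the noise-free trajectory, and
$\Gamma$ is Gaussian. Its variance is twice the time integral of $|xM'|^2$ along
that trajectory, $M'$ being the derivative of the flow up to time $-2T$. This
variance is bounded above, and it is bounded below when $|\bar x|\ge1/2$. The
event thus has vanishing probability, both for $|\bar x|<1/2$ and for
$|\bar x|\ge1/2$. Equation~\eqref{eq:x0} now gives $x(0)\to z(0)$, and
\eqref{eq:weak} and \eqref{eq:Zn} give $Z_n\to z^n$ in probability. Applying the
ergodic theorem to $|Z_n-z^n|^2$, we arrive at the following statement.

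\begin{theorem}\label{th:erg}
Let $(\nu,H,G)$ be bounded, stationary, and ergodic. For almost every $\w$, the
time-averaged error of a population started at $t=0$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\big|\avr{e^{\ii n\vp(t)}}-z(t)^n\big|^2dt ,
\]
almost surely equals $\E|Z_n-z^n|^2$, whatever the initial distribution. It
tends to zero as $\e+D\to0$, for every $n\ge1$.
\end{theorem}

As the second class, let $\nu,H,G$ have period $\tau$, and let $u,\eta$ be
bounded with zero means. Suppose the period map is elliptic. By continuity from
$\im\w>0$, $z(t)$ is its periodic orbit inside the disc, and
$\alpha(t+\tau)=\alpha(t)+\Omega\tau$ for some $\Omega$. Assume that
\begin{equation}\label{eq:dioph}
|1-e^{\ii m\Omega\tau}|\ge c\,m^{-p},\qquad m\ge1,
\end{equation}
for some $c,p>0$. This holds for almost every such $\w$, since
$2\cos(\Omega\tau/2)=\pm\operatorname{tr}\M_{\tau0}$ and the trace is a
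nonconstant entire function of $\w$. If $f(t+\tau)=e^{-\ii m\Omega\tau}f(t)$,
then $f$ has exactly one primitive with the same property,
\[
\mathcal If(t)=\frac{1}{e^{-\ii m\Omega\tau}-1}\int_t^{t+\tau}f\,dt' .
\]

The long-time state is unique and hence periodic, so $C_m=\mathcal I\dot C_m$.
We insert Eq.~\eqref{eq:C} in this identity three times. Put $\mu=\e+D$,
$\Delta=\e^2+D$, and $Y=\ii\,\mathcal I(ub+b_1)$. The first insertion gives
$C_m=O(\mu)$ for all $m\ge1$. The second gives $C_1=\e Y+O(\Delta)$,
$C_2=O(\Delta)$, and $C_m=O(\mu^2)$ for $m\ge3$. The third gives
\[
C_2=\e^2Y^2-2D\,\mathcal I(b^2)+O(\mu\Delta),\qquad
C_m=O(\mu\Delta)\quad(m\ge3).
\]
The constants grow at most polynomially in $m$, and they are uniform in $t$ and
as $\im u\to0$. The coefficients of the series
$x=z+qe^{\ii\alpha}y-qz^*e^{2\ii\alpha}y^2+\dots$ and of its powers decay
geometrically, so these estimates can be summed. Since $\avr Y=0$, we obtain the
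size and the form of the deviation from the OA manifold.

\begin{theorem}\label{th:per}
For a periodic field with an elliptic period map satisfying \eqref{eq:dioph},
and bounded disorder with zero mean, $Z_n=z^n+O(\e^2+D)$ and
\begin{equation}\label{eq:kappa}
Z_2-Z_1^2=q^2e^{2\ii\alpha}\left[\e^2\avr{Y^2}-2D\,\mathcal I(b^2)\right]
+O\big((\e+D)(\e^2+D)\big),
\end{equation}
uniformly in time.
\end{theorem}

For a constant field with $\Omega\ne0$, the period $\tau$ can be chosen to
satisfy \eqref{eq:dioph}. The leading term of Eq.~\eqref{eq:kappa} becomes
\[
\frac{\e^2}{\Omega^2}\Big\langle\Big(uz+\frac{\eta G-\eta^*G^*z^2}{2\ii}\Big)^2
\Big\rangle-\frac{\ii Dz^2}{\Omega}.
\]
Divided by $q^2$, the first part reproduces the second harmonics of the WS
distribution found in Ref.~\cite{VRP} for its two examples of disorder. The
second part agrees to first order with the stationary two-cumulant equation of
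Ref.~\cite{TGKP}. (The arXiv version of Ref.~\cite{VRP} has twice this noise
coefficient.)

Let us summarize what these results say about the OA reduction. The solution
$z(t,\w+\ii0)$ is, by construction, the one singled out by a vanishing
Lorentzian spread or by vanishing Cauchy noise. Theorems~\ref{th:main} and
\ref{th:erg} show that Gaussian noise and disorder of any admissible shape
single out the same solution. No smoothness, mixing, or arithmetic condition on
the field is needed, and the population may come arbitrarily close to full
synchrony.

Two examples show the limits of such statements. First, exceptional frequencies
exist. Take $\w=\nu=H=0$, $G=\eta=1$, and $\e=D$, with $u$ narrowly distributed
around zero. Rescaling time shows that the long-time density does not depend on
$D$. It is close to a multiple of $e^{\cos\vp}$ and so stays away from the OA
manifold. Second, no rate depending only on $K$ is possible in
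Theorem~\ref{th:main}. Take $\e=\nu=0$, and let $H=1$ during the unit time
interval ending at $t=-1/D$, with $H=0$ otherwise. Free diffusion after the pulse
gives $Z_n(0)=e^{-n^2}z(0)^n+o(1)$, where $|z(0)|$ is independent of $D$ and
nonzero for almost every $\w$.

Several questions remain open. We have not proved that convergence in mean in
Theorem~\ref{th:main} can be replaced by convergence almost everywhere for
nonstationary fields. Coupling through higher harmonics is not covered, since it
destroys the continuation into the disc. Finally, our field is prescribed. When
the population generates the field itself, $H$ depends on $\w$, $\e$, and $D$,
and one must also decide whether this feedback can hold the system at one of the
exceptional resonances.

\end{document}
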